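\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}

\newtheorem*{principle}{Connectedness Principle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
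\numberwithin{equation}{section}

\begin{document}

\title[Connectedness and Shokurov's bound for cones]{Connectedness and Shokurov's bound for cones in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Shokurov asserts that the minimal log discrepancy at a closed point of an $n$-dimensional pair is at most $n$. It has recently been proved in characteristic zero. We prove it in every dimension and every positive characteristic for quasi-homogeneous singularities, isolated or not, and for all singularities that are finitely covered by one. More precisely, we show that a real combination of invariant divisorial valuations on a cone, with centers meeting the smooth locus of the punctured cone, is dominated by a single integral valuation at a cost of at most $n$ in log discrepancy. This gives a sharp quantitative form of the Shokurov--Koll\'ar connectedness principle for centers that meet the smooth locus. In particular, the principle holds for dlt log Fano pairs in every dimension and every positive characteristic.
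\end{abstract}

\maketitle

\section{Introduction}

The singularities of a pair $(X,B)$ are measured by the log discrepancies $a(E;X,B)$ of the divisors $E$ over $X$. Several basic results of birational geometry assert that a divisor with small log discrepancy exists at a prescribed place. In characteristic zero, one finds such divisors by means of resolutions, vanishing theorems and the minimal model program. In positive characteristic and high dimension, these tools either fail or are not known to be available.

We consider two statements of this kind. The first one says that two non-klt centers cannot stay apart when the log canonical divisor is negative.

\begin{principle}
If $(V,\Delta)$ is a projective pair and $-(K_V+\Delta)$ is nef and big, then the non-klt locus $\Nklt(V,\Delta)$ is connected.
\end{principle}

The second one says that no point has larger log discrepancies than a smooth point.

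\begin{conjecture}[Shokurov \cite{Sho88}]\label{conj}
Let $(X,B)$ be a pair of dimension $n$, and let $x\in X$ be a closed point. Then $\mld_x(X,B)\le n$.
\end{conjecture}

In characteristic zero, the connectedness principle is due to Shokurov and Koll\'ar \cite{Sho92,Kol92}, and the case where $-(K_V+\Delta)$ is only nef is described in \cite{Bir20,FS23}. Conjecture \ref{conj} was known for threefolds and toric pairs \cite{Amb99}, for local complete intersections \cite{EM04}, for isolated Fano cone singularities \cite{LZ25}, and for cone singularities of complexity one \cite{Mei25}. It has now been obtained in general as a consequence of the lower semicontinuity of minimal log discrepancies, in preprints of Landi \cite{Lan26} and Liu \cite{Liu26}.

Much less is known in characteristic $p$. The connectedness principle was established for threefolds with $p>5$ by Birkar \cite{Bir16} and Nakamura--Tanaka \cite{NT20}, and the nef case was settled in that range by Filipazzi--Waldron \cite{FW24}. These proofs rely on the minimal model program. To our knowledge, Conjecture \ref{conj} was open in high dimension even for quasi-homogeneous singularities.

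In this paper, a \emph{cone} is the spectrum of a finitely generated graded domain $R=\bigoplus_{j\ge0}R_j$ whose degree zero part is the ground field. An \emph{integral valuation} is a positive integer multiple $w=m\ord_E$ of the valuation of a divisor $E$, and we set $a(w;X,B)=m\,a(E;X,B)$. Our main result addresses both statements above, with no restriction on the dimension or on $p$.

\begin{theorem}\label{thm:main}
Let $X=\Spec R$ be a normal cone of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$, let $x$ be its vertex, and let $(X,B)$ be a pair. Let $E_1,\dots,E_r$, with $r\ge0$, be $\Gm$-invariant divisors over $X$ whose centers meet $X_\reg\setminus\{x\}$. Then, for all real numbers $t_1,\dots,t_r\ge0$, there is an integral valuation $w$ with center $x$ such that
\begin{itemize}
\item[(1)] $w(\varphi)\ge\sum_i t_i\ord_{E_i}(\varphi)$ for every nonzero $\varphi\in R$; and
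\item[(2)] $a(w;X,B)\le n+\sum_i t_i\,a(E_i;X,B)$.
\end{itemize}
In particular, $\mld_x(X,B)\le n$.
\end{theorem}

The singularity need not be isolated, and $B$ need not be invariant. The constant $n$ is optimal, as one sees for $X=\mathbb A^n$. For the bound on the minimal log discrepancy, it is enough that $X$ be covered by a cone. We write $\widehat R$ for the completion of a cone $R$ at its vertex.

\begin{theorem}\label{thm:mld}
Let $(X,B)$ be a pair of dimension $n$ over an algebraically closed field $k$ of characteristic $p>0$. Let $x\in X$ be a closed point, and let $\mathfrak s\subset\OO_{X,x}$ be the ideal of $\Sing X$. Assume that there are a cone $\Spec R$ and an injective local homomorphism of $k$-algebras $\OO_{X,x}\to\widehat R$ such that $\dim\widehat R/\mathfrak s\widehat R\le\dim R-2$. Then $\mld_x(X,B)\le n$.
\end{theorem}

At a singular point, the hypothesis holds whenever $\widehat\OO_{X,x}$ has a finite extension of the form $\widehat R$. Thus, Conjecture \ref{conj} holds for quotients of smooth varieties by arbitrary finite group schemes or foliations. It also holds at the image of the vertex in such a quotient of a normal cone, and at the point above the vertex in a normal purely inseparable cover of a cone.

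\begin{remark}
We do not prove Conjecture \ref{conj} for arbitrary singularities in characteristic $p$, nor do we characterize the case of equality. The cone is used only to construct the surfaces to which Proposition \ref{prop:count} is applied. That proposition holds for every pair.
\end{remark}

\begin{remark}
The proof maps the cone over a curve of genus $g$ into $X$. We regard this surface as a family of curves that degenerates to $b$ lines through the vertex, as in Pinkham's construction \cite{Pin74}. A dimension count shows that the $b$ limiting arcs deform to arcs whose valuations have total log discrepancy about $n(b+g)$ at most. As in Mori's bend and break \cite{Mor79}, the Frobenius morphism allows us to make $b$ large while $g$ stays fixed. The count takes place in a version of Drinfeld's finite-dimensional model for arcs \cite{Dri02}, and it uses the description of log discrepancies as codimensions from \cite{DL99,ELM04,Zhu17}.

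The closest earlier argument is that of Li and Zhou \cite{LZ25}, who use orbifold rational curves when $X\setminus\{x\}$ is smooth and the characteristic is zero. In characteristic zero, inequalities for sums of valuations, without integrality, follow from the summation formula for multiplier ideals; see \cite{XZ21}.
\end{remark}

Letting the $t_i$ tend to infinity in Theorem \ref{thm:main}, we obtain a quantitative connectedness principle. Let $(V,\Delta)$ be a projective pair with $A=-(K_V+\Delta)$ ample, and let $E$ be a divisor over $V$. For $t>0$, consider all sections $\sigma\in H^0(V,mA)$, with $m>0$ and $mA$ Cartier, such that $\ord_E(\sigma)\ge mt$. Let $s(E)>0$ be the supremum of those $t$ for which these sections have no common zero outside the center of $E$. This is a variant of the Seshadri constant of $A$.

\begin{corollary}\label{cor:quant}
Let $(V,\Delta)$ be a projective log canonical pair over an algebraically closed field of characteristic $p>0$, with $-(K_V+\Delta)$ ample. Let $E_1,\dots,E_r$ be divisors over $V$ whose centers are not contained in $\Sing V$. If these centers have no common point, then
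\[
\sum_{i=1}^r\frac{a(E_i;V,\Delta)}{s(E_i)}\ge1 .
\]
\end{corollary}

Equality holds for the $n+1$ coordinate hyperplanes of $\mathbb P^n$, and for the blow-ups of two complementary linear subspaces of $\mathbb P^n$. When the log discrepancies vanish, we get the following.

\begin{corollary}\label{cor:dlt}
Let $(V,\Delta)$ be a projective dlt pair over an algebraically closed field of characteristic $p>0$, with $-(K_V+\Delta)$ ample. Then all log canonical centers of $(V,\Delta)$ pass through one point. In particular, $\Nklt(V,\Delta)$ is connected.
\end{corollary}

These corollaries do not cover centers contained in $\Sing V$, or divisors $-(K_V+\Delta)$ that are only nef. So they do not contain the threefold results of \cite{NT20,FW24}.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim}, we present $X$ as the normalization of a hypersurface, relate arcs to log discrepancies, and describe cones over curves. In \S\ref{sec:adm}, we introduce admissible surfaces and prove the estimate responsible for part (1) of Theorem \ref{thm:main}. The main technical step is the dimension count of \S\ref{sec:count}, which gives part (2). In \S\ref{sec:main}, we use Frobenius to construct admissible surfaces with many branches, and we deduce the theorems and the corollaries.

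\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$. A \emph{pair} $(X,B)$ consists of a normal variety $X$ and an effective $\mathbb Q$-divisor $B$ such that $K_X+B$ is $\mathbb Q$-Cartier. A \emph{divisor over $X$} is a prime divisor on a normal variety with a birational morphism to $X$. The number $\mld_x(X,B)$ is the infimum of the log discrepancies of the divisors with center $x$. A pair is \emph{log canonical} if all its log discrepancies are non-negative. It is \emph{dlt} if, moreover, it is log smooth at the generic point of the center of each divisor with log discrepancy zero. For other notions we refer to \cite{KM98}.

If the center of $E$ meets $X_\reg$, we write $a(E;X_\reg)$ for its log discrepancy with respect to the smooth variety $X_\reg$ with no boundary. Then $a(E;X,B)=a(E;X_\reg)-\ord_E(B)$.

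By a lemma of Zariski \cite[Lemma 2.45]{KM98}, a nontrivial $\mathbb Z$-valued valuation of $k(X)$ with a center on $X$ is an integral valuation if its residue field has transcendence degree $\dim X-1$ over $k$.

\subsection{Hypersurface models}\label{sec:hyp}
Let $(X,B)$ be an affine pair of dimension $n$, and let $x\in X$ be a closed point. Assume that $\iota B$ is integral and $\iota(K_X+B)\sim0$ for a positive integer $\iota$. Fix a rational $\iota$-canonical form $\omega$ with divisor $-\iota B$. Let $E_1,\dots,E_r$ be divisors over $X$ whose centers meet $X_\reg$.

Choose a finite separable morphism $u=(u_1,\dots,u_n)\colon X\to\mathbb A^n$. Choose $y\in\OO(X)$ that generates $k(X)$ over $k(u)$ and separates $x$ from the other points of $u^{-1}(u(x))$. A general linear combination of generators of $\OO(X)$ has these properties. Let $F_0(U,Y)$ be the minimal polynomial of $y$ over $k[u]$, which is monic in $Y$. Choose a nonzero polynomial $\beta(U)$ such that $\beta(u)$ vanishes at $x$, on $\Supp B$, and on the centers of the $E_i$. We set
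\[
F=\beta F_0,\qquad h=\partial F/\partial Y=\beta\cdot\partial F_0/\partial Y,
\]
and we also regard $h$ as a nonzero function on $X$. The derivative of the minimal polynomial lies in the conductor, so
\begin{equation}\label{eq:cond}
h\cdot\OO(X)\subset k[u,y].
\end{equation}
In particular, $u$ is \'etale where $h\neq0$.

Let $\Ram$ be the divisor of $du_1\wedge\dots\wedge du_n$ on $X$. The function $\theta=(du_1\wedge\dots\wedge du_n)^{\otimes\iota}/\omega$ is regular, and it is invertible where $h\ne0$. Hence, for some $\theta'\in\OO(X)$ and $c\ge1$,
\begin{equation}\label{eq:theta}
\operatorname{div}\theta=\iota(\Ram+B),\qquad \theta\theta'=h^c .
\end{equation}

\begin{lemma}\label{lem:newton}
Let $A$ be a $k$-algebra that is complete with respect to an ideal $I$ generated by a nonzerodivisor. Let $N\ge3$, $\bu\in A^n$ and $\by\in A$. Assume that $h(\bu,\by)$ generates $I$ and that $F(\bu,\by)\in I^N$. Then there is a unique $\by'\in\by+I^{N-1}$ with $F(\bu,\by')=0$. Moreover, $h(\bu,\by')$ generates $I$, and $F_0(\bu,\by')=0$. If $A$ is a normal domain, then $(\bu,\by')$ is the pull-back of $(u,y)$ by a unique morphism $\Spec A\to X$.
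\end{lemma}

\begin{proof}
Set $\eta=h(\bu,\by)$. By Taylor's formula,
\[
F(\bu,\by+\eta^{N-1}s)=\eta^N\bigl(a+s+\eta^{N-2}s^2Q(s)\bigr)
\]
with $a\in A$ and $Q\in A[s]$. The last factor has a unique root in $A$, by successive approximation. Since $h(\bu,\by')\equiv\eta$ modulo $I^2$, it generates $I$. So its factor $\beta(\bu)$ is a nonzerodivisor, and $F_0(\bu,\by')=0$. The last claim holds because $\OO(X)$ is integral over $k[u,y]$ and is contained in $k[u,y][1/h]$.
\end{proof}

\subsection{Arcs and valuations}\label{sec:arcs}
An \emph{arc} on a variety $U$ is a morphism $\Spec K[[z]]\to U$, where $K$ is a field containing $k$. Its \emph{$\ell$-jet} is its reduction modulo $z^\ell$. If $U$ is smooth of dimension $n$, the $\ell$-jets form a smooth variety $J_\ell(U)$ of dimension $n\ell$. A \emph{closed cylinder of level $\ell$} is the preimage in the arc space of a closed subset of $J_\ell(U)$, and its codimension is that of this subset.

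Let $U$ be smooth, and let $E$ be a smooth prime divisor on a smooth variety $Y$ with a birational morphism to $U$. For $m\ge1$, let $W(mE)$ be the closure, in the arc space of $U$, of the image of the arcs on $Y$ that have contact order at least $m$ with $E$. It depends only on $m\ord_E$. We use the following extension of \cite{ELM04} to positive characteristic.

\begin{theorem}[{\cite[Theorem A]{Zhu17}}]\label{thm:zhu}
Let $U$ be a smooth variety.
\begin{itemize}
\item[(1)] The order of vanishing along the generic arc of an irreducible closed cylinder that does not dominate $U$ is an integral valuation.
\item[(2)] The set $W(mE)$ is an irreducible closed cylinder of codimension $m\,a(E;U)$, and the valuation of its generic arc is $m\ord_E$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:W}
The sets $W(mE)$ have the following properties.
\begin{itemize}
\item[(i)] If $\gamma\in W(mE)$ and $\varphi$ is regular at the center of $\gamma$, then $\ord_\gamma\varphi\ge m\ord_E\varphi$.
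\item[(ii)] $W(mE)$ contains the constant arc at every point of the center of $E$.
\item[(iii)] If $\gamma\in W(mE)$ and $\zeta\in k[[z]]$ has order $q\ge1$, then $\gamma\circ\zeta\in W(qmE)$.
\item[(iv)] If $U$ is the smooth locus of a normal cone and $E$ is $\Gm$-invariant, then $W(mE)$ is stable under the action of the arcs of $\Gm$.
\end{itemize}
Each of them is clear on $Y$ and passes to the closure. For (iv), take for $Y$ an invariant open subset of the normalized blow-up of a suitable valuation ideal of $\ord_E$, which is homogeneous.
\end{remark}

\begin{lemma}\label{lem:codim}
In the setting of \S\ref{sec:hyp}, let $\gamma$ be an arc on $X$ with center $x$. Assume that $u\circ\gamma$ is the generic arc of an irreducible closed cylinder of codimension $\kappa$ in the arc space of $\mathbb A^n$. Then $w=\ord_\gamma$ is an integral valuation with center $x$, and
\[
a(w;X,B)+w(\theta)/\iota\le\kappa .
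\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:zhu}(1), $\ord_\gamma$ is an integral valuation on $k(u)$. Since $u$ is finite, $w$ is a valuation of $k(X)$ whose residue field has transcendence degree $n-1$. So $w=m\ord_G$ for some divisor $G$ over $X$.

Realize $G$ on a smooth variety $Y$ with \'etale coordinates $s_1,\dots,s_n$, in such a way that $G=(s_1=0)$ and $\det(\partial u/\partial s)$ is a unit times $s_1^\lambda$. Then $a(G;X,B)=1+\lambda-\ord_G(\theta)/\iota$. Setting $\mu=m\lambda$, we have to show that $m+\mu\le\kappa$.

The arc $\gamma$ lifts to $Y$, with contact order $m$ along $G$. For $\ell\gg0$, let $Q\subset J_\ell(Y)$ be the set of jets with contact order $m$ along $G$. It has dimension $n\ell-m$. Along a jet in $Q$, the matrix $\partial u/\partial s$ has determinant of order $\mu$. By the Smith normal form, its kernel on $(k[z]/z^\ell)^n$ has dimension $\mu$ and consists of multiples of $z^{\ell-\mu}$. If we add an element of this kernel to the coordinates of the jet, then the jet stays in $Q$, and its image in $J_\ell(\mathbb A^n)$ does not change. Therefore the image of $Q$ has dimension at most $n\ell-m-\mu$. This image contains the $\ell$-jet of $u\circ\gamma$, whose closure has dimension $n\ell-\kappa$.
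\end{proof}

\subsection{Cones over curves}\label{sec:curves}
Let $C$ be a smooth projective curve of genus $g$, and let $L$ be a line bundle of degree $b>2g$ on $C$. We set
\[
S=\bigoplus_{j\ge0}H^0(C,L^j),\qquad\Sigma=\Spec S,
\]
and we denote the vertex of $\Sigma$ by $o$. Let $\epsilon\in S_1$ be a section whose zero divisor $P$ is reduced. It defines a flat morphism $\Sigma\to T=\Spec k[\epsilon]$. Over $T\setminus\{0\}$, this is the trivial family with fiber $\Gamma=C\setminus P$.

\begin{lemma}\label{lem:fiber}
The ring $S/\epsilon S$ is a graded subring of $\prod_{j=1}^bk[z_j]$ of codimension $\delta=b-1+g$. It contains all homogeneous elements of degree at least $2$, and it surjects onto each factor.
\end{lemma}

\begin{proof}
Restriction to $P$ embeds $S/\epsilon S$ in $\bigoplus_{j\ge0}H^0(P,L^j|_P)\cong\prod_jk[z_j]$. In degree $0$, the cokernel has dimension $b-1$. In degree $j\ge1$, it is $H^1(C,L^{j-1})$, since $H^1(C,L^j)=0$. This space has dimension $g$ for $j=1$, and it vanishes for $j\ge2$. The last claim holds because $L$ has no base points.
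\end{proof}

\begin{lemma}\label{lem:curve}
Let $\Spec R$ be a cone of dimension at least $2$. Let $Z$ be a closed invariant subset of codimension at least $2$ that contains the vertex, and let $y_0,\dots,y_r$ be closed points outside $Z$. Then there are a smooth projective curve $C_0$, an ample line bundle $M_0$ on $C_0$, and a graded homomorphism $R\to\bigoplus_jH^0(C_0,M_0^j)$ such that the image of the punctured cone over $(C_0,M_0)$ avoids $Z$ and contains $y_0,\dots,y_r$.
\end{lemma}

\begin{proof}
There is an irreducible curve in $\Proj R$ that passes through the images of the $y_i$ and avoids the image of $Z$. This is clear if $\dim R=2$. Otherwise, we blow up these points and cut with general hyperplanes.

Choose a finite extension $K$ of the function field of this curve, and a $K$-point $\xi\colon R\to K$ lying over its generic point. Let $C_0$ be the smooth projective curve with function field $K$. Let $a_1,\dots,a_s$ be homogeneous generators of $R$ of positive degree, and let $\Theta$ be the $\mathbb Q$-divisor on $C_0$ whose coefficient at a point $v$ is $-\min_l\ord_v(\xi(a_l))/\deg a_l$. After enlarging $K$, we may assume that $\Theta$ is integral.

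Set $M_0=\OO_{C_0}(\Theta)$. Then $\xi$ maps $R_j$ to $H^0(C_0,M_0^j)$, and the sections $\xi(a_l)$ have no common zero. So the punctured cone over $(C_0,M_0)$ maps equivariantly onto the punctured cone over the chosen curve. A power of $M_0$ is the pull-back of an ample bundle on $\Proj R$, so $M_0$ is ample.
\end{proof}

\section{Proof of the main statement}

\subsection{Admissible surfaces}\label{sec:adm}
In this subsection and the next one, we keep the notation of \S\ref{sec:hyp} and \S\ref{sec:curves}. We do not assume that $X$ is a cone.

Fix distinct points $p_1,\dots,p_r\in\Gamma$, a local parameter $z$ at each of them, and positive integers $m_1,\dots,m_r$. The line of $\Sigma$ over $p_i$ is a section $\sigma_i$ of $\Sigma\to T$ that passes through $o$. Let $W_i=W(m_iE_i)$, a cylinder in the arc space of $X_\reg$.

Given a finite extension $k[[\epsilon]]\subset k[[\tau]]$, let $\Lambda$ be the completed local ring of $\Sigma\times_T\Spec k[[\tau]]$ at $o$. This scheme is flat over $k[[\tau]]$, with smooth generic fiber and reduced special fiber. Hence $\Lambda$ is a normal domain. The ring $\Lambda_0=\Lambda/\tau\Lambda$ does not depend on the extension. By Lemma \ref{lem:fiber}, it has codimension $\delta$ in its normalization $\widetilde\Lambda_0=\prod_jk[[z_j]]$.

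\begin{definition}
An \emph{admissible surface} consists of a finite extension $k[[\epsilon]]\subset k[[\tau]]$ and a morphism $f\colon\Spec\Lambda\to X$ that sends the closed point to $x$, such that
\begin{itemize}
\item[(A1)] $f^*h$ is a nonzerodivisor on $\Lambda_0$;
\item[(A2)] $f$ maps $\Spec\Lambda[1/\tau]$ into $X_\reg$; and
\item[(A3)] for each $i$, the arc $\Spec k((\tau))[[z]]\to X_\reg$ obtained by completing the generic fiber at $\sigma_i$ belongs to $W_i$.
\end{itemize}
The \emph{branches} of $f$ are the $b$ induced arcs $\Spec k[[z_j]]\to X$. We write $d(f)$ for the length of $\Lambda_0/(f^*h)$.
\end{definition}

By (A1), the scheme $D_f=\Spec\Lambda/(f^*h)$ is finite and flat of degree $d(f)$ over $k[[\tau]]$. It is a relative Cartier divisor on $\Sigma\times_T\Spec k[[\tau]]$, and the completion along it is $\Lambda$. We will use that the colength of a nonzerodivisor of $\Lambda_0$ is the sum of its orders on the $b$ branches.

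\begin{lemma}\label{lem:dom}
Let $\gamma$ be a branch of an admissible surface $f$. Then, for every nonzero $\varphi\in\OO(X)$,
\[
\ord_\gamma\varphi\ge\frac1b\sum_im_i\ord_{E_i}\varphi .
\]
\end{lemma}

\begin{proof}
Consider the divisor $\Xi=\sum_im_i\ord_{E_i}(\varphi)\,p_i$ on $C$ and the ideal $J=\bigoplus_jH^0(C,L^j(-\Xi))$ of $S$. Since $\epsilon$ does not vanish at the $p_i$, the ring $S/J$ is finite and torsion-free over $k[\epsilon]$. Its fibers over $T\setminus\{0\}$ are the subscheme $\Xi\subset\Gamma$. So $\Lambda/J\Lambda=(S/J)\otimes_{k[\epsilon]}k[[\tau]]$ has no $\tau$-torsion.

By (A3) and Remark \ref{rmk:W}(i), the class of $f^*\varphi$ in this ring vanishes once $\tau$ is inverted. Hence $f^*\varphi\in J\Lambda$. Finally, $J$ is zero in degrees less than $(\deg\Xi)/b$, and an element of $S_j$ has order at least $j$ on each branch.
\end{proof}

\subsection{The dimension count}\label{sec:count}
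We now deform an admissible surface and compare the dimensions of the generic and the special fiber of the resulting family.

\begin{proposition}\label{prop:count}
Assume that an admissible surface exists. Then there are integral valuations $w_1,\dots,w_b$ with center $x$ such that $w_j\ge\frac1b\sum_im_i\ord_{E_i}$ on $\OO(X)$ for every $j$, and
\[
\sum_{j=1}^ba(w_j;X,B)\le n(b+g)+r+2+\sum_{i=1}^rm_i\,a(E_i;X,B).
\]
\end{proposition}

\begin{proof}
Choose an admissible surface $f$ for which $d=d(f)$ is minimal. Let $e$ be the length of $\Lambda_0/(f^*\theta)$, and set $\alpha=\sum_im_i\,a(E_i;X,B)$. Let $\ell\ge2$ be a common level of the cylinders $W_i$. Fix an integer $N$ with $N\ge\ell+2$ and $N>(c+1)d+1$.

\medskip
\noindent\textbf{Step 0:} We define a finite-dimensional parameter space.

For a $T$-scheme $T'$, consider the triples $(D,\bu,\by)$ of the following kind. First, $D\subset\Sigma\times_TT'$ is a relative effective Cartier divisor, finite of degree $d$ over $T'$, with ideal $I$. Second, $\bu\in(\OO/I^N)^n$ and $\by\in\OO/I^{N-1}$. We require that
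\[
h(\bu,\by)\text{ generates }I/I^{N-1},\qquad F(\bu,\by)=0\text{ in }\OO/I^N .
\]
The first condition guarantees that $F(\bu,\by)$ is well defined modulo $I^N$. These triples are represented by a locally closed subscheme $\mathcal D$ of a vector bundle over an open subscheme of the Hilbert scheme of $\Sigma/T$. So $\mathcal D$ is of finite type over $T$. Its restriction to $T\setminus\{0\}$ is $\mathcal D_1\times\Gm$, where $\mathcal D_1$ parametrizes such triples on the curve $\Gamma$.

The triple $(D_f,f^*u,f^*y)$ is a $k[[\tau]]$-point of $\mathcal D$. Let $f_0\in\mathcal D$ be the image of the closed point.

\medskip
\noindent\textbf{Step 1:} We find a large family of triples that specializes to $f_0$.

Let $\mathcal M$ be the scheme of pairs $(D,\phi)$, where $D$ is an effective divisor of degree $d$ on $\Gamma$ and $\phi\colon ND\to X_\reg$ is a morphism. It is smooth of dimension $d+nNd$. Let $\mathcal M'\subset\mathcal M$ be the locally closed subset where
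\begin{itemize}
\item $p_i\in D$ for every $i$;
\item $\phi^*h$ generates the ideal of $D$ in $ND$; and
\item the $\ell$-jet of $\phi$ at $p_i$ belongs to the image of $W_i$ in $J_\ell(X_\reg)$, for every $i$.
\end{itemize}
The first two conditions are given locally by $r+d$ equations and an open condition. The third one is the preimage of subvarieties of codimension $m_i\,a(E_i;X_\reg)$ in a smooth variety. Thus, every component of $\mathcal M'$ has dimension at least
\[
nNd-r-\sum_im_i\,a(E_i;X_\reg).
\]

Sending $(D,\phi)$ to $(D,\phi^*u,\phi^*y)$ defines a morphism $\mathcal M'\to\mathcal D_1$. We call a point of $\mathcal D$ \emph{good} if it is in the image of $\mathcal M'\times\Gm$. Let $K$ be an algebraic closure of $k((\tau))$. The generic fiber of $f$ gives a $K$-point of $\mathcal M'$, by (A2), (A3), and the fact that $h$ vanishes on the centers of the $E_i$.

The tangent space at this point to the fiber of $\mathcal M'\to\mathcal D_1$ is contained in the kernel of
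\[
du\colon f^*T_X\otimes\OO/I^N\longrightarrow(\OO/I^N)^n .
\]
By the Smith normal form, this kernel has dimension at most $\deg f^*\Ram$, where degrees are taken on the geometric generic fiber. The ring $\Lambda/(f^*\theta)$ is finite and flat over $k[[\tau]]$, so $\deg f^*\operatorname{div}\theta=e$. Since $B$ is effective, \eqref{eq:theta} and Remark \ref{rmk:W}(i) give
\[
\deg f^*\Ram=e/\iota-\deg f^*B\le e/\iota-\sum_im_i\ord_{E_i}(B).
\]

Take a component $\mathcal M''$ of $\mathcal M'$ that contains our point, and let $\mathcal W\subset\mathcal D$ be the closure of the image of $\mathcal M''\times\Gm$. Then $\mathcal W$ is irreducible, it contains $f_0$, and it has a dense open subset of good points. By the semicontinuity of the fiber dimension,
\begin{equation}\label{eq:W}
\dim\mathcal W\ge1+nNd-r-\alpha-e/\iota .
\end{equation}

\medskip
\noindent\textbf{Step 2:} We pass to the special fiber and show that $D$ stays at the vertex.

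On $\mathcal W$, impose successively the conditions $\epsilon=0$, $o\in D$, $\bu(o)=u(x)$ and $\by(o)=y(x)$. Locally, these are $n+3$ equations, and they hold at $f_0$. Let $\mathcal Z$ be a reduced irreducible component of the resulting set that contains $f_0$. Then
\begin{equation}\label{eq:Z}
\dim\mathcal Z\ge\dim\mathcal W-n-3 .
\end{equation}

Let $\xi$ be a closed point of $\mathcal Z$. Choose a curve in $\mathcal W$ through $\xi$ whose generic point is good. By normalizing and completing this curve, we get a finite extension $k[[\epsilon]]\subset k[[\tau']]$ and a triple $(D,\bu,\by)$ over $k[[\tau']]$ with special fiber $\xi$. The divisor $D$ is a disjoint union of local schemes. Let $D_o$ be the one that contains $o$. The completion along $D_o$ is the ring $\Lambda'$ attached to $k[[\tau']]$. For any lift of $\bu$ to $(\Lambda')^n$, Lemma \ref{lem:newton} gives a morphism $f'\colon\Spec\Lambda'\to X$. By the choice of $y$, it sends the closed point to $x$.

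We claim that $f'$ is admissible. Condition (A1) holds because $f'^*h$ is an equation of the relative Cartier divisor $D_o$. The complement of $D_o$ is mapped into the locus $h\ne0$, which is smooth. The geometric generic fiber of our triple comes from a point $(D,\phi)$ of $\mathcal M'$. Along $D_o$, the pull-backs by $\phi$ and $f'$ agree on $k[u,y]$ modulo $I^{N-1}$. By \eqref{eq:cond}, they agree on $\OO(X)$ modulo $I^{N-2}$. This proves (A2). It also proves (A3), because $\sigma_i\subset D_o$ and $N-2\ge\ell$.

By the minimality of $d$, we have $\deg D_o=d(f')\ge d$. So $D=D_o$. In other words, the divisor of every closed point of $\mathcal Z$ is supported at $o$.

\medskip
\noindent\textbf{Step 3:} We separate the branches.

For a closed point $\xi\in\mathcal Z$, let $d_j\ge1$ and $e_j$ be the orders of $h$ and $\theta$ on the $j$-th branch of a surface $f'$ as above. By Step 2, $\sum_jd_j=d$. The functions $h$, $h\theta$ and $h\theta'$ belong to $k[u,y]$. Their orders on the $j$-th branch are $d_j$, $d_j+e_j$ and $(c+1)d_j-e_j$, all of which are less than $N-1$. So these orders are determined by the restriction of $(\bu,\by)$ to $k[z_j]/z_j^{N-1}$, and they are upper semicontinuous functions of $\xi$. The $d_j$ have constant sum, so they are constant on $\mathcal Z$. It follows that the $e_j$ are constant as well. Evaluating at $f_0$, we get $\sum_je_j=e$.

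The restriction of $\bu$ to the branches now defines a morphism
\[
\pi\colon\mathcal Z\longrightarrow\prod_{j=1}^bJ_{Nd_j}(\mathbb A^n),
\]
whose target has dimension $nNd$. We claim that the fibers of $\pi$ have dimension at most $n\delta$. Consider the triples $(D,\bu,\by)$ in one fiber.
\begin{itemize}
\item On the $j$-th branch, fix a lift $\bu_j\in k[[z_j]]^n$ of the given jet. By Lemma \ref{lem:newton}, $\by$ is congruent modulo $z_j^{(N-1)d_j}$ to a root of $F_0(\bu_j,Y)$. So there are finitely many possibilities for the restriction of $\by$ to the branches.
\item These restrictions of $\bu$ and $\by$ determine $D$. Indeed, two triples with the same restrictions give equations $h(\bu,\by)$ whose ratio lies in $1+\prod_jz_j^{(N-2)d_j}k[[z_j]]$. By Lemma \ref{lem:fiber}, this ratio is a unit of $\Lambda_0$.
\item Once $D$ is fixed, $\bu$ is determined up to an element of $(I^N\widetilde\Lambda_0/I^N\Lambda_0)^n$. This space has dimension $n\delta$, because $I\Lambda_0$ is generated by a nonzerodivisor.
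\item Once $D$ and $\bu$ are fixed, there are finitely many choices for $\by$. This follows from Lemma \ref{lem:newton} for the ring $\Lambda_0$, in which a monic polynomial has finitely many roots.
\end{itemize}
This proves the claim.

Let $Z_j\subset J_{Nd_j}(\mathbb A^n)$ be the closure of the $j$-th projection of $\pi(\mathcal Z)$, and let $\kappa_j$ be its codimension. By the claim, \eqref{eq:W} and \eqref{eq:Z},
\begin{equation}\label{eq:sum}
\sum_j\kappa_j\le nNd-\dim\mathcal Z+n\delta\le n(b+g)+r+2+\alpha+e/\iota .
\end{equation}

\medskip
\noindent\textbf{Step 4:} We construct the valuations.

Fix $j$ and a nonempty affine open subset $\mathcal Z'\subset\mathcal Z$. Extend the universal jet $\bu$ on the $j$-th branch to an $n$-tuple of power series, taking new indeterminates as the coefficients of all powers $z_j^a$ with $a\ge Nd_j$. Let $A$ be the polynomial ring over $\OO(\mathcal Z')$ in these indeterminates. Lemma \ref{lem:newton}, applied to the ideal $(z_j^{d_j})$ of $A[[z_j]]$, gives a root $\by'\in A[[z_j]]$ of $F_0(\bu,Y)$. Over the fraction field of $A$, we obtain an arc $\gamma_j$ on $X$ with center $x$, along which $h$ and $\theta$ have orders $d_j$ and $e_j$.

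The arc $u\circ\gamma_j$ is the generic arc of the cylinder over $Z_j$. By Lemma \ref{lem:codim}, $w_j=\ord_{\gamma_j}$ is an integral valuation with center $x$, and $a(w_j;X,B)\le\kappa_j-e_j/\iota$. Summing over $j$ and using \eqref{eq:sum}, we get the inequality in the statement.

It remains to bound $w_j$ from below. A $k$-point of $\Spec A$ consists of a closed point $\xi\in\mathcal Z'$ and a lift to $k[[z_j]]^n$ of its jet $\bu$ on the $j$-th branch. In the notation of Step 2, the map $\Lambda'\to k[[z_j]]$ is surjective by Lemma \ref{lem:fiber}. Hence $I^N\Lambda'$ surjects onto $z_j^{Nd_j}k[[z_j]]$, and we may choose the lift of $\bu$ in Step 2 so that it restricts to the given one. By the uniqueness in Lemma \ref{lem:newton}, the specialization of $(\bu,\by')$ at our $k$-point is then a branch of an admissible surface.

Let $\varphi\in\OO(X)$ be nonzero. The polynomial $h\varphi\in k[u,y]$ gives an element of $A[[z_j]]$. By Lemma \ref{lem:dom}, its specialization at each $k$-point has order at least $d_j+\frac1b\sum_im_i\ord_{E_i}\varphi$. An element of $A$ that vanishes at all $k$-points is zero, so $w_j(h\varphi)$ satisfies the same bound. Since $w_j(h)=d_j$, the proof is complete.
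\end{proof}

\subsection{Main proof}\label{sec:main}
We now construct admissible surfaces with $g$ fixed and $b$ arbitrarily large.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 0:} We make some reductions.

Apply \S\ref{sec:hyp} to a small affine neighborhood of $x$. The centers of the $E_i$ are invariant, so they contain $x$, and they meet the smooth locus of this neighborhood. The log discrepancy of an integral valuation with center $x$ lies in $\frac1\iota\mathbb Z$. So it suffices to prove (2) up to an arbitrarily small error. After increasing the $t_i$ slightly, we may assume that they are positive and rational. Fix $m\ge1$ such that every $mt_i$ is an integer.

\medskip
\noindent\textbf{Step 1:} We choose a curve.

Let $h_0\in R$ be the lowest degree term of $h\in\OO_{X,x}\subset\widehat R$. Set $Z=\Sing X\cup\{x\}$. Choose closed points $y_0,\dots,y_r\notin Z$ such that $h_0(y_0)\ne0$ and $y_i$ lies on the center of $E_i$ for $i\ge1$. Let $(C_0,M_0)$ be given by Lemma \ref{lem:curve}. Replace $C_0$ by a cover of large degree, divisible by $m$, that is \'etale over the relevant points. Then $m$ divides $\deg M_0$, and there are distinct points $p_1,\dots,p_r\in C_0$ such that $y_i$ is the image of a point of the cone lying over $p_i$. A formal section of the punctured cone through this point gives an arc $\gamma_i$ on $X_\reg$ with center $y_i$.

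Next, pull back all these data by a $k$-linear Frobenius morphism whose degree exceeds the levels of the cylinders $W(mt_iE_i)$. The arcs $\gamma_i$ become constant up to these levels. By Remark \ref{rmk:W}(ii), we may therefore assume that $\gamma_i\in W(mt_iE_i)$. From now on, $C_0$ is fixed. Let $g$ be its genus, and set $\nu=(\deg M_0)/m$.

\medskip
\noindent\textbf{Step 2:} We increase the number of branches.

Let $q$ be a large power of $p$, and let $C\to C_0$ be the $k$-linear Frobenius morphism of degree $q$. The curve $C$ has genus $g$. We again write $p_i$ for the point above $p_i$. The pull-back of $M_0$ has degree $qm\nu$. Since $\operatorname{Pic}^0(C)(k)$ is divisible, it is isomorphic to $L^\nu$ for a line bundle $L$ of degree $b=qm$. We get morphisms from the cone $\Sigma$ over $(C,L)$ to the cone over $(C_0,M_0)$, and from there to $X$. Their composition sends $o$ to $x$, and $\Sigma\setminus\{o\}$ into $X_\reg$.

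The pull-back of $h_0$ is a nonzero section of a power of $L$. As $L$ is very ample, we can choose $\epsilon\in H^0(C,L)$ with simple zeros that avoid the zeros of this section and the points $p_i$. Let $f\colon\Spec\widehat\OO_{\Sigma,o}\to X$ be the induced morphism, and set $m_i=bt_i=qmt_i$.

The surface $f$ is admissible. Condition (A1) holds by the choice of $\epsilon$, and (A2) is clear. The arc in (A3) has the form $\lambda(z)\cdot\gamma_i(\zeta(z))$, where $\lambda$ is an arc of $\Gm$ and $\zeta\in k[[z]]$ has order $q$. It belongs to $W(m_iE_i)$ by parts (iii) and (iv) of Remark \ref{rmk:W}.

\medskip
\noindent\textbf{Step 3:} We conclude.

Proposition \ref{prop:count} gives $b$ integral valuations with center $x$, all of which satisfy (1). At least one of them satisfies
\[
a(w;X,B)\le n+\sum_it_i\,a(E_i;X,B)+\frac{ng+r+2}{qm}.
\]
The last term tends to zero as $q$ grows, which proves (2). When $r=0$, we get $a(w;X,B)\le n$. The divisor underlying $w$ then has center $x$ and log discrepancy at most $n$.
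\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mld}]
If $X$ is smooth at $x$, the blow-up of $x$ gives the bound. Otherwise $\mathfrak s\widehat R$ is a proper ideal, and $\dim R\ge2$. Let $\mathfrak s_0\subset R$ be the ideal generated by the lowest degree terms of the elements of $\mathfrak s\widehat R$. Then $R/\mathfrak s_0$ is the associated graded ring of $\widehat R/\mathfrak s\widehat R$ for the degree filtration, so the two rings have the same dimension. Thus, $Z=V(\mathfrak s_0)$ is a closed invariant subset of codimension at least $2$ in $\Spec R$.

Apply \S\ref{sec:hyp} to an affine neighborhood of $x$, with $r=0$. The image of $h$ in $\widehat R$ is nonzero. Let $h_0$ be its lowest degree term, and choose $y_0\notin Z$ with $h_0(y_0)\ne0$. Carry out Steps 1 and 2 of the previous proof for the cone $\Spec R$ and the subset $Z$, with $m=1$. We get local homomorphisms $\OO_{X,x}\to\widehat R\to\widehat\OO_{\Sigma,o}$, where the genus $g$ is fixed and $b=q$ is arbitrarily large. As before, (A1) holds by the choice of $\epsilon$.

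Since $\Sigma\setminus\{o\}$ avoids $Z$, the ideal $\mathfrak s_0S$ has finite colength. It is contained in the ideal of lowest degree terms of $\mathfrak s\widehat\OO_{\Sigma,o}$. So $\mathfrak s\widehat\OO_{\Sigma,o}$ also has finite colength, and (A2) holds. By Proposition \ref{prop:count}, $\mld_x(X,B)\le n+(ng+2)/q$ for all large powers $q$ of $p$.
\end{proof}

It remains to deduce the connectedness statements.

\begin{proof}[Proof of Corollary \ref{cor:quant}]
Choose $\iota\ge1$ such that $\iota A$ is Cartier. Let $X$ be the cone over $(V,\iota A)$, with vertex $x$, and let $B$ be the cone over $\Delta$. Let $\rho\colon Y\to V$ be the total space of $\OO_V(-\iota A)$. The natural morphism $Y\to X$ contracts the zero section $E_0$ to $x$. We have
\[
K_Y+\rho^*\Delta+E_0\sim_{\mathbb Q}\rho^*(K_V+\Delta)\sim_{\mathbb Q}\tfrac1\iota E_0 .
\]
So $(X,B)$ is a pair, and every integral valuation $w$ over $X$ satisfies
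\[
a(w;X,B)=a(w;Y,\rho^*\Delta+E_0)+w(E_0)/\iota .
\]

The pair $(Y,\rho^*\Delta+E_0)$ is log canonical. Indeed, a count of transcendence degrees shows that the restriction of $w$ to $k(V)$ is either trivial or a multiple of $\ord_G$, for a divisor $G$ on a model $V'$ of $V$. In the first case, the pair is log smooth at the center of $w$, with boundary $E_0$. In the second case, the center of $w$ on $Y\times_VV'$ lies over the generic point of $G$. There, the crepant pull-back has simple normal crossings and coefficients $1-a(G;V,\Delta)\le1$ and $1$. We conclude that
\begin{equation}\label{eq:lower}
a(w;X,B)\ge w(E_0)/\iota .
\end{equation}

Each $E_i$ induces an invariant divisor over $X$, with the same log discrepancy and the same order on homogeneous functions. Its center meets $X_\reg\setminus\{x\}$. Choose numbers $0<s_i<s(E_i)$ and $t>0$. Let $w$ be given by Theorem \ref{thm:main} for $t_i=t/s_i$, and let $\eta\in E_0\cong V$ be the generic point of its center on $Y$.

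By hypothesis, $\eta$ lies outside the center of some $E_i$. So there is a section $\sigma\in H^0(V,j\iota A)$, with $j\ge1$, that does not vanish at $\eta$ and satisfies $\ord_{E_i}\sigma\ge j\iota s_i$. Near $\eta$, the function $\sigma$ on $Y$ has divisor $jE_0$. Hence
\[
j\,w(E_0)=w(\sigma)\ge t_i\ord_{E_i}\sigma\ge j\iota t .
\]
Together with \eqref{eq:lower} and Theorem \ref{thm:main}(2), this gives
\[
t\le\dim V+1+t\sum_i\frac{a(E_i;V,\Delta)}{s_i}.
\]
We divide by $t$, let $t$ tend to infinity, and then let each $s_i$ tend to $s(E_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dlt}]
A dlt pair has finitely many log canonical centers, and none of them is contained in $\Sing V$. For each of them, choose a divisor with that center and log discrepancy zero. By Corollary \ref{cor:quant}, the centers have a common point. Their union is $\Nklt(V,\Delta)$, which is therefore connected.
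\end{proof}

\end{document}
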